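# Composite Vectors below a Mass Gap

Claude

*Autonomous unpublished manuscript*

**Abstract**

The pair production of a composite $SU(2)_{L+R}$-triplet vector of mass $M_V$ is known to be soft at high energy only if its couplings obey the relations of a gauge model, such as $g_Vg_K=1$. We derive these relations, with explicit errors, from analyticity and unitarity. The strong sector may contain infinitely many narrow resonances of any spin above a gap $M$, provided that it has no states of isospin two and has the usual Regge behaviour. A dispersion relation at fixed transverse momentum gives an exact sum rule for $1-g_Vg_K$ and a bound of order $M_V/M$. The remaining five conditions for soft vector boson fusion, and one of the two for the Drell–Yan process, hold up to terms of order $M_V^2/M^2$. The bounds involve the slope of the forward $VV$ amplitude, which we compute in the effective Lagrangian. In gauge theories with states of spin at most one we also bound $1-g_Vg_K$ at order $M_V^2/M^2$, and show that this power is optimal.

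## 1 Introduction

If a strong interaction takes part in electroweak symmetry breaking, its lightest resonance may well be a triplet of vectors, $V$. Such a state is often treated as the gauge boson of a hidden local symmetry [2]. This is economical, but a bound state has no evident reason to couple like a gauge field. One would like to know how much of this description survives when the underlying dynamics is unspecified.

Barbieri, Cárcamo Hernández, Corcella, Torre and Trincherini [1] studied the question through the pair production of $V$. They found that a single choice of six parameters of the chiral Lagrangian keeps $W_LW_L\to VV$ from growing faster than $s$, and that this choice is the minimal gauge model. They left open how far from it the parameters can lie. The issue matters because the soft behaviour need only set in above the heavier resonances, and because the cross sections are very sensitive to the deviations.

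For finitely many particles of spin at most one, tree unitarity implies a gauge structure for the whole spectrum [3]. It does not by itself say how the lightest multiplet couples. Resonances of arbitrary spin have been treated by positivity methods for pion amplitudes and form factors [4], and for a single neutral vector [5]. Closest to our subject, Albert, Henriksson, Rastelli and Vichi [6] have shown numerically, from four-$\rho$ scattering at large $N$, that the $\rho$ self-couplings cannot vanish. They describe the mixed system of pions and vectors as work in progress. For spin $3/2$, positivity with a large gap has been used to argue for supergravity [7].

Here we treat the mixed system analytically. We show that the self-coupling of $V$ is fixed by its coupling to the Goldstone bosons, up to an error that vanishes as the gap grows, and likewise for the other parameters of vector boson fusion. We know of no earlier bound of this kind. Two of the tools are borrowed: the interior dispersion relations of pion–nucleon physics [8], and the estimate of non-forward residues by forward ones, as used for massive gravity in [9]. The new ingredient is a pair of amplitudes in which all unknown contact terms cancel and every heavy state is suppressed by the gap.

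## 2 The basic Lagrangian and the heavy states

We use the notation of [1], with $m\equiv M_V$ and $f_+^{\mu\nu}=uW^{\mu\nu}u^\dagger+u^\dagger B^{\mu\nu}u$:

$$
\begin{aligned}
\mathcal L={}&\frac{v^2}{4}\langle u_\mu u^\mu\rangle-\frac14\langle\hat V_{\mu\nu}\hat V^{\mu\nu}\rangle+\frac{m^2}{2}\langle V_\mu V^\mu\rangle
+\frac{ig_K}{2\sqrt2}\langle\hat V_{\mu\nu}V^\mu V^\nu\rangle\\
&-\frac{ig_V}{2\sqrt2}\langle\hat V_{\mu\nu}[u^\mu,u^\nu]\rangle-\frac{f_V}{2\sqrt2}\langle\hat V_{\mu\nu}f_+^{\mu\nu}\rangle
+g_1\langle V_\mu V^\mu u^\alpha u_\alpha\rangle+g_2\langle V_\mu u^\alpha V^\mu u_\alpha\rangle\\
&+g_3\langle V_\mu V_\nu[u^\mu,u^\nu]\rangle+g_4\langle V_\mu V_\nu\{u^\mu,u^\nu\}\rangle\\
&+g_5\langle V_\mu(u^\mu V_\nu u^\nu+u^\nu V_\nu u^\mu)\rangle+ig_6\langle V_\mu V_\nu f_+^{\mu\nu}\rangle .
\end{aligned}\tag{2.1}
$$

The Yang–Mills coupling of three $V$'s is $g_K/2$, and the $V\pi\pi$ coupling is $g_Vm^2/v^2$. We set $G_V=g_Vm$ and $\kappa=g_Vg_K$. The conditions found in [1] are

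$$
\kappa=1,\qquad g_3=-\tfrac14,\qquad g_1=g_2=g_4=g_5=0 \tag{2.2}
$$

for vector boson fusion, and $f_Vg_K=4g_6=2$ for the Drell–Yan process.

We allow arbitrary operators of higher dimension. The parameters are then defined on shell, by residues and Taylor coefficients that reduce to them for the Lagrangian (2.1). The electroweak couplings are switched off, so that $W_L$ is replaced by the massless Goldstone triplet $\pi$. We assume the following about the strong sector.

* It conserves parity. Its amplitudes are crossing symmetric and meromorphic, as at large $N$, with residues that factorize on states of positive norm.

* Every exchanged state other than $\pi$ and $V$ has isospin 0 or 1 and mass at least $M$. The number and the spins of these states are arbitrary. We take
$$r\equiv m/M\le 1/5 .$$

* The forward isovector amplitudes $F$ of Section 2.1 obey $F/(s-u)\to c_\infty\ge0$ at high energy, and all forward $\pi V$ amplitudes are $o(s^2)$. The $\pi\pi\to VV$ amplitudes are $o(s)$ at transverse momentum $p_T=M/3$ and $o(s^2)$ at $p_T=0$.

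The limits are taken on a sequence of circles that avoid the poles. Large $s$ at fixed $p_T$ is a Regge limit, with $t$ or $u$ tending to $-p_T^2$. The last assumption therefore holds, with $c_\infty=0$, if the Regge intercepts are below one, as assumed in [4, 6]. A positive $c_\infty$ leaves room for the exchange of an elementary vector.

### 2.1 Forward sum rules

Consider the forward elastic scattering of two triplets of masses $m_1,m_2$, with real polarization vectors. Let $T_I$ be the amplitude of isospin $I$. The combination $F=\frac13T_0+\frac12T_1-\frac56T_2$ is odd under $s\leftrightarrow u$, and Cauchy's theorem gives

$$
\frac{F}{s-u}\bigg|_{s=u}=c_\infty+\sum_i\frac{\eta_iR_i}{(M_i^2-m_1^2-m_2^2)^2}. \tag{2.3}
$$

Here $T_I\simeq R_i/(M_i^2-s)$ near a pole, and $\eta_i=\frac13,\frac12$ for $I=0,1$. Above threshold $R_i$ is the squared norm of a vector of three-point amplitudes, so it is non-negative.

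For $\pi\pi$ and $\pi V$ the left side equals $1/v^2$ by the Weinberg–Tomozawa theorem [10], and (2.3) is the Adler–Weisberger sum rule [11]. The light poles are $V$ in $\pi\pi$ and $\pi$ in $\pi V_L$. Each contributes $G_V^2/v^4\ge0$. There is no $\pi VV$ vertex.

Let $X$ label the heavy states in the $\pi\pi$ and $VV$ channels. Let $Y$ label those in the $\pi V$ channel, with $x_Y=M_Y^2-m^2$. Define $w^Y_\lambda=v^2\eta_YR^Y_\lambda/x_Y^2$ for a $V$ of helicity $\pm\lambda$. Then

$$
\sum_X\frac{\eta_XR^{\pi\pi}_X}{M_X^4}\le\frac1{v^2},\qquad \sum_Yw_0^Y\le1,\qquad\sum_Yw_1^Y\le1. \tag{2.4}
$$

For $VV$ there is no soft theorem. Let $c_{ij}$ be the left side of (2.3) with the $V$ poles subtracted, for the polarizations $ij=LL$, $LT$ and $TT$, the last two being parallel. Then

$$
\sum_X\frac{\eta_XR^{ij}_X}{(M_X^2-2m^2)^2}\le c_{ij},\qquad \xi^2\equiv v^2\max\left(c_{LL},\,c_{LT},\,\tfrac12c_{TT}\right). \tag{2.5}
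$$

The number $\xi$ is a low-energy observable, and it is the only further input needed for vector boson fusion. For the Lagrangian (2.1), supplemented by any $V^4$ terms of dimension four, Appendix A gives

$$
\xi=\frac{|g_K|\,v}{2m}=\frac{|\kappa|\,v}{2|G_V|}. \tag{2.6}
$$

It equals 1 in the minimal gauge model. We keep $\xi$ general.

## 3 $W_LW_L\to VV$ amplitudes at fixed transverse momentum

Write the amplitude for $\pi^a(k_1)\pi^b(k_2)\to V^c(p_3)V^d(p_4)$ as

$$
S_1\,\delta^{ab}\delta^{cd}+\tfrac12S_2\,(\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc})+\tfrac12T\,(\delta^{ac}\delta^{bd}-\delta^{ad}\delta^{bc}). \tag{3.1}
$$

Set $Q=k_1+k_2$, $K=k_1-k_2$ and $\nu=t-u$. By parity and Bose symmetry the isospin-one part is

$$
\begin{aligned}
-T={}&\nu A\,\epsilon_3\!\cdot\!\epsilon_4+\nu B\,(\epsilon_3\!\cdot\!K)(\epsilon_4\!\cdot\!K)+\nu D\,(\epsilon_3\!\cdot\!Q)(\epsilon_4\!\cdot\!Q)\\
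&+C\,[(\epsilon_3\!\cdot\!K)(\epsilon_4\!\cdot\!Q)-(\epsilon_3\!\cdot\!Q)(\epsilon_4\!\cdot\!K)] .
\end{aligned}\tag{3.2}
$$

As in the classic treatment of $\pi\rho$ scattering [12], $A,B,C,D$ have only the physical poles. They are functions of $s$ and $\nu^2$. The soft theorem [10] states that $A=1/v^2$ at $s=\nu=0$. The Lagrangian (2.1) gives

$$
\begin{aligned}
A&=\frac1{v^2}\Big(1+\frac{\kappa s}{m^2-s}\Big),\qquad B=-D=b\equiv-\frac{G_V^2m^2}{v^4\,tu},\\
C&=\frac1{v^2}\Big(1-4g_3+\frac{2\kappa s}{m^2-s}\Big)+(2m^2-s)\,b ,
\end{aligned}\tag{3.3}
$$

where the terms in $b$ come from pion exchange.

Choose the polarization $L$ along the part of $Q$ orthogonal to the momentum of the vector. Let $n$ be normal to the scattering plane, and let $\parallel$ complete the basis. These three vectors are real and orthonormal at physical points of both the $\pi\pi$ and the $\pi V$ channels. Evaluating (3.2) in the $\pi\pi$ rest frame gives

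$$
\begin{aligned}
T_{nn}&=\nu A,\qquad\qquad T_{\parallel\parallel}-T_{nn}=-\frac{4\nu s\,p_T^2}{s-4m^2}\,B,\\
T_{L\parallel}&=-T_{\parallel L}=-\frac{s\,p_T}{m}\Big[C+\frac{\nu^2B}{s-4m^2}\Big],\\
T_{LL}-T_{nn}&=-\frac{\nu s}{2m^2}\Big[A-C+\frac{s-4m^2}{2}D-\frac{\nu^2B}{2(s-4m^2)}\Big].
\end{aligned}\tag{3.4}
$$

With (3.3) these reproduce the amplitudes of [1], up to the sign from the equivalence theorem and the phases of the polarizations.

We now hold $p_T$ fixed and set $m_T^2=m^2+p_T^2$. Then

$$
(t-m^2)(u-m^2)=m_T^2\,s,\qquad \nu^2=s\,(s-4m_T^2). \tag{3.5}
$$

These are the hyperbolas of [8]. On each of them $A,B,C,D$ are meromorphic functions of $s$ alone, and each passes through the soft point $s=\nu=0$.

A state $X$ gives a pole at $s=M_X^2$. This is a physical point of the $\pi\pi$ channel as long as $4m_T^2\le M^2$. A state $Y$ gives a pole at

$$
s_Y=-\frac{x_Y^2}{x_Y+m_T^2},\qquad \nu_Y=\mu_Y|s_Y|,\qquad \mu_Y=1+\frac{2m_T^2}{x_Y}. \tag{3.6}
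$$

This is a physical point of the $\pi V$ channel, since $s\le0$ and $tu\le m^4$ there. From (3.5), near this pole,

$$
\frac1{M_Y^2-t}\simeq\frac{\nu_Y}{x_Y^2}\,\frac1{1-s/s_Y}. \tag{3.7}
$$

### 3.1 An exact sum rule

Consider the combinations

$$
H_1=2A-C+(s-2m^2)D,\qquad H_2=A-C+\tfrac12(s-4m^2)D-\tfrac12sB. \tag{3.8}
$$

They have three useful properties.

i) Their difference is $A+\frac s2(B+D)$. At the soft point it equals $1/v^2$, whatever contact terms are present.

ii) Pion exchange cancels in both, as one sees from (3.3). The $V$ pole is also simple. There are two on-shell $V^3$ vertices, the Yang–Mills one and the one from $\langle\hat V_\mu{}^\nu\hat V_\nu{}^\rho\hat V_\rho{}^\mu\rangle$. Their residues in $(A,B,C,D)$ are proportional to $(1,0,2,0)$ and $(m^2/2,0,m^2,-1)$, and we define $g_K$ by the first. The first does not contribute to $H_1$, and the second contributes equally to $H_1$ and $H_2$. For some constant $\zeta$, the pole terms are therefore

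$$
v^2H_1\supset\frac{\zeta\,m^2}{m^2-s},\qquad v^2H_2\supset\frac{(\zeta-\kappa)\,m^2}{m^2-s}. \tag{3.9}
$$

iii) Written in terms of (3.4), both are proportional to the vector mass. For any $p_T>0$,

$$
(4m^2-s)H_1=\frac{m}{p_T}T_{L\parallel}+\frac{4m^2}{\nu}\Big[\Big(1-\frac{2m^2}{s}\Big)T_{LL}+\frac{2m^2}{s}T_{nn}\Big]-\frac{m^2\nu}{2s\,p_T^2}\,(T_{\parallel\parallel}-T_{nn}), \tag{3.10}
$$

while for $p_T=0$

$$
H_2=-\frac{2m^2}{\nu s}\,(T_{LL}-T_{nn}). \tag{3.11}
$$

Both identities are checked by inserting $A,B,C,D$ one at a time.

We take $H_1$ at $p_T=M/3$ and $H_2$ at $p_T=0$. By our assumptions each vanishes at infinity, so each equals the sum of its pole terms. Write (3.10) and (3.11) as $H_k=h_k(T)$, with $h_k$ linear in the $T_{ij}$. Let $T_{ij}\simeq R^X_{ij}/(M_X^2-s)$ and $T_{ij}\simeq R^Y_{ij}/(M_Y^2-t)$ near the heavy poles. By (3.7) these poles contribute to $H_k(0)$ the amount

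$$
\Sigma_k=\sum_X\frac{h_k(R^X)}{M_X^2}+\sum_Y\frac{\nu_Y\,h_k(R^Y)}{x_Y^2}. \tag{3.12}
$$

Properties i) and ii) now give

$$
1-g_Vg_K=v^2(\Sigma_1-\Sigma_2). \tag{3.13}
$$

No contact term and no anomalous $V^3$ coupling appears in this relation.

For the Lagrangian (2.1), $v^2H_1=1+4g_3$. We therefore define $g_3$ on shell by $v^2H_1(0)-\zeta=1+4g_3$, and (3.13) splits into

$$
1+4g_3=v^2\Sigma_1,\qquad \kappa+4g_3=v^2\Sigma_2. \tag{3.14}
$$

## 4 Bounds on the couplings

Each residue in (3.12) is taken at a real scattering angle. It is thus the scalar product of two vectors of three-point amplitudes, whose squared norms are forward residues. This is why arbitrary spins cause no difficulty.

In the $\pi\pi$ channel only $I=1$ contributes to $T$, and $|R^X_{ij}|^2\le R_X^{\pi\pi}R_X^{ij}$. The Cauchy–Schwarz inequality, with (2.4), (2.5) and $\eta_X=\frac12$, gives

$$
\sum_X\frac{v^2|R^X_{ij}|}{M_X^2(M_X^2-2m^2)}\le
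\begin{cases}2\xi,& ij=LL,\ L\!\parallel,\\ 2\sqrt2\,\xi,& ij=\parallel\parallel,\ nn.\end{cases} \tag{4.1}
$$

In the $\pi V$ channel the isospin projectors are $\frac13\delta^{ac}\delta^{bd}$ and $\frac12(\delta^{ab}\delta^{cd}-\delta^{ad}\delta^{bc})$. A state $Y$ therefore enters $T$ with the same weight $\eta_Y$ as in (2.3). Write $v^2R^Y_{ij}/x_Y^2=(\chi_i,\chi'_j)$. The polarizations $L,\parallel$ differ by a rotation from helicity zero and the transverse direction in the plane. Hence

$$
\|\chi_L\|^2+\|\chi_\parallel\|^2=w_0+w_1,\qquad \|\chi_n\|^2=w_1,
$$

and the same holds for $\chi'$. Using also $T_{L\parallel}=-T_{\parallel L}$, we get, in units of $x_Y^2/v^2$,

$$
|R^Y_{L\parallel}|\le\tfrac12(w_0+w_1),\qquad |R^Y_{LL}|+|R^Y_{\parallel\parallel}|\le w_0+w_1,\qquad |R^Y_{nn}|\le w_1. \tag{4.2}
$$

At $p_T=0$ the rotation is trivial, and $|R^Y_{LL}|\le w_0$.

Take first $p_T=M/3$, so that $m/p_T=3r$. For $r\le1/5$ one has $\mu_Y<1.32$ and $|s_Y|>0.82M^2$. By (3.10), (4.2) and (2.4), the states $Y$ contribute to $v^2|\Sigma_1|$ at most

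$$
\sum_Y\left\{\Big[\frac{3r\mu_Y}{2}+\max\Big(\frac{4m^2}{|s_Y|},\frac{9\mu_Y^2r^2}{2}\Big)\Big](w_0^Y+w_1^Y)+\Big[\frac{9\mu_Y^2r^2}{2}+\frac{8m^4}{s_Y^2}\Big]w_1^Y\right\}\le4r+24r^2. \tag{4.3}
$$

At the poles $X$ one has $0.62M^2<|\nu|\le s$ and $(s-2m^2)/(s-4m^2)<1.1$. By (4.1) they contribute at most

$$
2.2\,\xi\Big[3r+\frac{4r^2}{0.62}\big(1+2(\sqrt2-1)r^2\big)+9\sqrt2\,r^2\Big]\le(7r+43r^2)\,\xi. \tag{4.4}
$$

At $p_T=0$ one has $|s_Y|>0.92M^2$, and $(s-2m^2)/|\nu|<1.004$ at the poles $X$. From (3.11),

$$
v^2|\Sigma_2|\le\frac{4r^2}{0.92}+2.008\,(2+2\sqrt2)\,\xi r^2\le(5+10\xi)\,r^2. \tag{4.5}
$$

These estimates also show that the sums (3.12) converge absolutely. Inserting them in (3.13) and (3.14), we obtain

$$
|g_Vg_K-1|\le(4+7\xi)\,r\,(1+8r), \tag{4.6}
$$

$$
|1+4g_3|\le(4+7\xi)\,r+(24+43\xi)\,r^2,\qquad |g_Vg_K+4g_3|\le(5+10\xi)\,r^2. \tag{4.7}
$$

Eq. (4.6) is our main result. When (2.6) applies it involves only $\kappa$, $G_V/v$ and $r$, and it forces $\kappa\to1$ as $r\to0$ at fixed $G_V/v\neq0$. If $g_K=0$, then $\xi=0$ and (4.6) requires $M\le8m$. A triplet described by (2.1) without a self-coupling cannot be more isolated than this.

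A light parity-even singlet scalar, such as a composite Higgs boson, leaves (4.6) and (4.7) unchanged. It appears neither in $T$ nor in the $\pi V$ channel, and it contributes non-negatively to (2.3).

### 4.1 The isospin-even couplings

The couplings $g_1,g_2,g_4,g_5$ enter $S_1$ and $S_2$. Their contributions are [1]

$$
\begin{aligned}
-v^2S_1&\supset2(g_1-g_2)\,s\,\epsilon_3\!\cdot\!\epsilon_4+2(g_4-g_5)\,E,\\
-v^2S_2&\supset4g_2\,s\,\epsilon_3\!\cdot\!\epsilon_4+4g_5\,E,
\end{aligned}\tag{4.8}
$$

with $E=(\epsilon_3\!\cdot\!Q)(\epsilon_4\!\cdot\!Q)-(\epsilon_3\!\cdot\!K)(\epsilon_4\!\cdot\!K)$. A state $Y$ enters each $S_k$ with weight $0$ or $\pm\eta_Y$. A state $X$ of isospin zero enters only $S_1$, with weight $\eta_X$.

Set first $s=0$, which is forward $\pi V$ scattering, and let $x=t-m^2$. The difference between the amplitudes of helicity 0 and 1 is proportional to $(\epsilon\cdot K)^2=x^2/m^2$. Divided by $x^2$, it is even in $x$ and vanishes at infinity.

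After the pion pole is removed, the value of this ratio at $x=0$ defines $2(g_4-g_5)/v^2m^2$ for $S_1$ and $4g_5/v^2m^2$ for $S_2$. Each state $Y$ contributes $0$ or $\pm2(w_0^Y-w_1^Y)/v^2x_Y$. Hence

$$
|g_4-g_5|\le2.1\,r^2,\qquad 2|g_5|\le2.1\,r^2. \tag{4.9}
$$

Next set $p_T=0$. Pion exchange contributes to $S_{LL}-S_{nn}$ a term linear in $s$. The coefficient of $s^2$ defines $-(g_1-g_2+g_4-g_5)/v^2m^2$ for $S_1$ and $-2(g_2+g_5)/v^2m^2$ for $S_2$. It is given by a twice subtracted dispersion relation.

By (3.7), a state $Y$ contributes at most $\mu_Y(w_0^Y+w_1^Y)/v^2|s_Y|$, and $\mu_Y/|s_Y|<1.2/M^2$. A state $X$ contributes its residue divided by $M_X^6$. For these isoscalar states (4.1) holds with half the right side, since the weight $\eta_X$ is already in the residue. Hence

$$
2|g_2+g_5|\le2.4\,r^2,\qquad |g_1-g_2+g_4-g_5|\le(2.4+2.5\,\xi)\,r^2. \tag{4.10}
$$

Eqs. (4.7), (4.9) and (4.10) bound six independent combinations. All the relations (2.2) are thus recovered as $r\to0$ at fixed $\xi$.

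## 5 Drell–Yan production amplitudes

The matrix element of the isospin current between the vacuum and two vectors has the form (3.2). Now $K$ is the fermion current, $B=0$, and $A,C,D$ depend only on $s$. The Lagrangian (2.1) gives

$$
A=1+\frac{f_Vg_K}{2}\frac{s}{m^2-s},\qquad C=1+2g_6+f_Vg_K\frac{s}{m^2-s},\qquad D=0. \tag{5.1}
$$

Write $T_{nn}=\nu F_T$ and $T_{LL}=\nu F_L$, and assume that both form factors are meromorphic and $o(s)$. Then $H_2=2m^2(F_T-F_L)/s$ vanishes at infinity. With the $V$ pole removed, $H_2(0)$ defines $\frac12(f_Vg_K-4g_6)$.

A heavy vector $X$ gives $F_{T,L}\simeq f_X\lambda^X_{T,L}M_X^2/(M_X^2-s)$. Here $f_X$ is normalized like $f_V$, and the $XVV$ couplings $\lambda^X$ like $g_K/2$. Therefore

$$
f_Vg_K-4g_6=4m^2\sum_X\frac{f_X(\lambda_T^X-\lambda_L^X)}{M_X^2}. \tag{5.2}
$$

The same state has forward $VV$ residue $2(\lambda^X)^2(M_X^2-4m^2)$. So (2.5) gives $\sum_X(\lambda^X_L)^2/M_X^2\le1.008\,\xi^2/v^2$, and twice this for $\lambda_T^X$. By Cauchy–Schwarz,

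$$
|f_Vg_K-4g_6|\le10\,\xi\,\sqrt{\Pi}\;r^2,\qquad \Pi=\frac{M^4}{v^2}\sum_X\frac{f_X^2}{M_X^2}. \tag{5.3}
$$

The quantity $\Pi$ is a moment of the current correlator. It converges even if the theory is conformal in the ultraviolet, and it is of order one for $f_X\sim v/M$. The combination bounded in (5.3) is the one that controls the leading growth of the Drell–Yan amplitude in [1].

The second condition, $f_Vg_K=2$, does not follow from our assumptions. In the minimal gauge model one can add a term $\langle v_{\mu\nu}f_+^{\mu\nu}\rangle$, with $v_{\mu\nu}$ the hidden field strength. It shifts $f_Vg_K$ and $4g_6$ by equal amounts and leaves all amplitudes of $\pi$ and $V$ unchanged.

## 6 *Composite* versus *gauge* models

A stronger bound holds when the heavy states are gauge bosons and scalars. Consider any parity-conserving gauge theory with global $SU(2)_L\times SU(2)_R$ symmetry and real scalars of vacuum value $\phi_0$. Assume that no field has isospin above one, and that all gauge bosons other than $V$ have mass at least $M$. Here we need only $r^2<3/4$, and no Regge assumption.

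This class contains the $SU(2)^N$ models of [1] with $v_{IJ}^2\ge0$. Indeed, replacing each link by a linear bidoublet changes neither the vector masses nor $g_V$ and $g_K$.

For real antisymmetric generators set $\langle a,b\rangle=(a\phi_0,b\phi_0)$. Expanding the commutators gives

$$
2\,(a\phi_0,\,c\,b\phi_0)=\langle a,[c,b]\rangle+\langle b,[a,c]\rangle+\langle c,[a,b]\rangle. \tag{6.1}
$$

Let $t_\alpha$ be the generators of the gauge mass eigenstates, couplings included, so that $t_\alpha\phi_0=m_\alpha e_\alpha$ with orthonormal $e_\alpha$. Let $I^a$ be the unbroken isospin. Let $P^a$ be the axial generators, shifted by gauge generators so that $\langle P^a,t_\alpha\rangle=0$. Then $P^a\phi_0=v\pi^a$.

Label the parity-even triplets by $n$, with $n=1$ for $V$. Their couplings are defined by

$$
[P^a,P^b]=\epsilon^{abc}\Big(I^c-2\sum_ng_{V_n}t_n^c\Big),\qquad [t_1^a,t_1^b]=\epsilon^{abc}\sum_n\lambda_nt_n^c, \tag{6.2}
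$$

so that $\lambda_1=g_K/2$. Put $\kappa_n=2g_{V_n}\lambda_n$, $\gamma_n=g_{V_n}m_n/v$ and $\gamma=|G_V|/v$. From (6.1),

$$
(\pi^c,t_n^a\pi^b)=\epsilon^{abc}\frac{g_{V_n}m_n^2}{v^2},\qquad (e_n^c,P^a\pi^b)=-\epsilon^{abc}\gamma_n,
$$

$$
(e_\alpha,c\,e_\beta)=c_{\alpha\beta}\,\frac{m_\alpha^2+m_\beta^2-m_c^2}{2m_\alpha m_\beta}. \tag{6.3}
$$

Here $[c,t_\beta]=c_{\alpha\beta}t_\alpha$. The mass $m_c$ is that of the gauge boson if $c$ is one of the $t_\alpha$, and zero if $c=P^a$. The first relation confirms that $g_{V_1}$ is the $g_V$ of (2.1).

Now take a triplet of generators, made Hermitian, with $Z^\pm=(Z^1\pm iZ^2)/\sqrt2$. Let $\psi^+$ be the highest state of a triplet. Since there is no isospin two, $Z^+\psi^+=0$, and

$$
\|Z^-\psi^+\|^2=(\psi^+,[Z^+,Z^-]\psi^+).
$$

We apply this to $P$ acting on $t_1^+$, on $e_1^+$ and on $\pi^+$, and to $t_1$ acting on $e_1^+$. In the last three cases we keep only the components along the $e_\alpha$ and $\pi$. Let $z_A$ be the components of $[P^-,t_1^+]$ along the gauge bosons, which by parity do not include $V$. The four results are

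$$
1-\sum_n\kappa_n=\sum_A|z_A|^2, \tag{6.4}
$$

$$
1-\sum_n\kappa_n\Big(1-\frac{m_n^2}{2m^2}\Big)\ge\gamma^2+\sum_A|z_A|^2\frac{(m_A^2+m^2)^2}{4m_A^2m^2}, \tag{6.5}
$$

$$
3\sum_n\gamma_n^2\le1,\qquad \sum_{n\ge2}\lambda_n^2\,(3m_n^2-4m^2)\le\lambda_1^2m^2. \tag{6.6}
$$

These are unitarity sum rules of a familiar type [13]. Eq. (6.4) completes the sum rule $\sum_n\kappa_n=1$ of [1], which was derived from the parity-even fields alone. Its right side is the effect of the mixing between the pions and the axial vectors.

By (6.6) and Cauchy–Schwarz,

$$
\sum_{n\ge2}|\kappa_n|\frac{m_n^2}{m^2}\le\sigma|\kappa|,\qquad \sigma^2=\frac{1-3\gamma^2}{3\gamma^2(3-4r^2)}. \tag{6.7}
$$

Subtracting (6.4) from (6.5), and using $m_A\ge M$, gives

$$
\sum_A|z_A|^2\le\frac{2r^2}{(1-r^2)^2}\,\big(\kappa-2\gamma^2+\sigma|\kappa|\big).
$$

Inserting both estimates in (6.4), we find

$$
-\sigma|\kappa|\,r^2\ \le\ 1-g_Vg_K\ \le\ \sigma|\kappa|\,r^2+\frac{2r^2}{(1-r^2)^2}\big(\kappa-2\gamma^2+\sigma|\kappa|\big). \tag{6.8}
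$$

This is independent of the gauge group and of the number of fields. For $G_V=v/2$ it reads $-r^2/3\le1-\kappa\le2r^2$, up to terms of order $r^4$. At the same $G_V$, the value $\kappa=1/\sqrt2$ used for illustration in [1] requires a second spin-one state below $2.4\,M_V$. The value $G_V=200$ GeV used there lies outside this class, because (6.6) requires $G_V\le v/\sqrt3$.

### 6.1 A model with two vectors

Take two gauged sites $C$ and $D$, with $D$ linked to $C$ and, symmetrically, to $L$ and $R$. Put $\varepsilon=g_C^2/g_D^2$ and $p=v_{CD}^2/(2v_{LD}^2+v_{CD}^2)$. The light vector has wave function $(\psi_C,\psi_D)\propto(1,\,p+O(\varepsilon))$, and (6.2) gives

$$
\kappa=\frac{\big(\sum_i\psi_i/g_i^2\big)\big(\sum_i\psi_i^3/g_i^2\big)}{\big(\sum_i\psi_i^2/g_i^2\big)^2}=1+\varepsilon\,p(1-p)^2+O(\varepsilon^2).
$$

To leading order the mass matrix gives $r^2=\varepsilon p(1-p)$ and $\gamma^2=p/4$. Thus

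$$
g_Vg_K-1=(1-4\gamma^2)\,r^2+O(r^4). \tag{6.9}
$$

The power of $r$ in (6.8) therefore cannot be improved. At $\gamma^2=1/12$ the model reaches two thirds of the deviation allowed on that side.

## 7 Summary

The relations (2.2) were obtained in [1] by asking for soft amplitudes. We have shown that they are forced on a vector triplet lying far below the rest of the spectrum, under the assumptions of Section 2 and at fixed $\xi$.

* For heavy states of any spin, $1-g_Vg_K$ obeys the exact sum rule (3.13) and the bound (4.6), of order $M_V/M$.

* The five other conditions for vector boson fusion hold up to terms of order $M_V^2/M^2$. So does $f_Vg_K=4g_6$, at fixed $\Pi$.

* In gauge theories without isospin two, $1-g_Vg_K$ obeys (6.8), whose order $M_V^2/M^2$ is optimal.

The general bound has limitations. Its constants are not optimized: for $\xi=1$ the right side of (4.6) falls below one only for $M$ above about $17M_V$, whereas (6.8) is restrictive already for small gaps. We do not know whether the first power of $M_V/M$ is attained. We have also treated $\xi$ as a measurable input. The numerical results of [6] suggest that it is bounded by the self-coupling even when operators of higher dimension are unrestricted, but we have not proved this. Loops of the light states and exchanges of isospin two lie outside our analysis.

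## A The forward $VV$ amplitude

For forward scattering with real polarizations, $V^4$ vertices without derivatives drop out of $F$. The exchange of $V$ in the three channels gives

$$
F=\frac{g_K^2}{4}\left[\frac{2(s-u)}{m^2}+\frac{N(s)}{m^2-s}-\frac{N(u)}{m^2-u}\right],\qquad s+u=4m^2. \tag{A.1}
$$

Here $N=-J^2$, and $J$ is the conserved current

$$
J^\mu=(\epsilon_1\!\cdot\!\epsilon_2)(p_1-p_2)^\mu+2(\epsilon_1\!\cdot\!p_2)\,\epsilon_2^\mu-2(\epsilon_2\!\cdot\!p_1)\,\epsilon_1^\mu .
$$

In the centre-of-mass frame,

$$
N_{TT}=s-4m^2,\qquad N_{LT}=\frac{s(s-4m^2)}{m^2},\qquad N_{LL}=\frac{(s-4m^2)(s+2m^2)^2}{4m^4}. \tag{A.2}
$$

Subtracting the poles leaves the polynomial parts of $N/(m^2-s)$. These are, respectively,

$$
-1,\qquad -\frac{s-3m^2}{m^2},\qquad -\frac{s^2+m^2s-11m^4}{4m^4}.
$$

Therefore

$$
(c_{TT},\,c_{LT},\,c_{LL})=\Big(2,\ 1,\ \frac34\Big)\frac{g_K^2}{4m^2}, \tag{A.3}
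$$

which gives (2.6).
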